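\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Zin}{Z^{\mathrm{in}}}
\newcommand{\Zout}{Z^{\mathrm{out}}}

\begin{document}
\title{Kardar-Parisi-Zhang exponents of the topological Anderson transition in three-dimensional symmetry classes BDI, AIII and CII}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive critical exponents of the Anderson transition at which a three-dimensional chiral insulator loses its quantized weak topological index. For the class BDI nodal-line model, in an open range of parameters, we prove that the critical point equals the free energy of a directed polymer. We also bound the whole edge of the Lyapunov spectrum, from both sides, by quantities that involve only one polymer. Assuming standard Kardar-Parisi-Zhang (KPZ) scaling for that polymer, we prove that the finite-size scaling exponent is $\nu=1/[2(1-\chi)]$, where $\chi$ is the KPZ roughness exponent in $2+1$ dimensions. The mean localization length along the topological axis diverges with exponent $\nu+1/2$, and the index leaves its plateau with exponent $2\nu$. The critical integrated density of states is $|\ln E|^{1-4/\chi+o(1)}$. Published values of $\chi$ give $\nu=0.817\pm0.003$. Under the same assumption, the two length exponents also hold for random-hopping models in classes AIII and CII.
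\end{abstract}
\maketitle

\section{Introduction}

Multiple scattering in a random medium can trap a quantum particle~\cite{Anderson}. The transition out of the trapped state has critical exponents that are shared by large families of Hamiltonians~\cite{Evers}. The families are organized by dimension and by the ten Altland-Zirnbauer symmetry classes~\cite{AZ}. In three dimensions (3D) there is no small parameter, and quantitative knowledge of the exponents comes from finite-size fits.

Wang, Ohtsuki and Shindou~\cite{Wang} carried out such fits in five nonstandard classes. One result stood out. They found $\nu=1.12\pm0.06$ in class BDI, whereas a nodal-line model in the same class had given $0.80\pm0.02$~\cite{Luo}. Xiao \textit{et al.}~\cite{Xiao} traced the difference to a weak topological index. In models with this index they found an exponent $1$ for the localization length along the topological axis and $0.82\pm0.02$ across it. They assigned these to the two boundaries of an intermediate, quasi-localized phase, and suggested that the values are common to the chiral classes. Field-theoretic and further numerical studies followed~\cite{Later}. To our knowledge, none relates the exponents to those of another known fixed point.

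In this article we obtain such a relation for the transition at which the index ceases to be quantized. The fixed point is that of the Kardar-Parisi-Zhang (KPZ) equation~\cite{KPZ} in $2+1$ dimensions. Four exponents of the Anderson transition become explicit functions of the KPZ roughness exponent, which is known accurately~\cite{PP,KOG}. Table~\ref{tab1} lists the resulting $\nu$ next to earlier estimates. The reduction to one directed polymer, the critical point and the bound $\nu\le2$ are proved without assumptions. The formulas for the exponents assume KPZ scaling for one polymer, which is well supported numerically but is not a theorem in this dimension.

\begin{table}[b]
\caption{\label{tab1}Finite-size scaling exponents in the 3D chiral classes. Entries marked * are derived here from KPZ scaling, for a bar along the topological axis. The earlier fits with a weak index used a bar across that axis.}
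\begin{ruledtabular}
\begin{tabular}{cccc}
class & weak index & $\nu$ & Ref.\\ \hline
AIII & no & $1.06\pm0.02$ & \cite{Wang}\\
BDI & no & $1.12\pm0.06$, $1.09\pm0.03$ & \cite{Wang}, \cite{Xiao}\\
BDI & yes & $0.80\pm0.02$, $0.82\pm0.02$ & \cite{Luo}, \cite{Xiao}\\
BDI & yes & $0.817\pm0.003$ & *\\
AIII, CII & yes & $0.817\pm0.003$ & *
\end{tabular}
\end{ruledtabular}
\end{table}

The physical picture has several precedents. Green functions deep in an insulator are commonly modelled by directed paths~\cite{NSS}, and nonreciprocal hopping has been related to flux lines~\cite{HN}. Heuristic arguments give the density of lines entering a random medium~\cite{NL} and the finite-size shift of a KPZ growth rate~\cite{KM}. Our index and finite-size exponents take those forms. In the plane, the spectrum of the polymer transfer matrix has recently been used to study many polymers~\cite{Mu}.

The main work here is to control many channels in 3D, where paths can exchange places and their contributions cancel. We use a fractional-moment inequality for disjoint paths. It plays the role of the van den Berg-Kesten inequalities used in planar models~\cite{BK}, and its proof is a concavity comparison of a kind familiar for one polymer~\cite{Junk}.

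\section{Orthogonal model with chiral symmetry}

The nodal-line model of Ref.~\cite{Luo} has two orbitals on each site of the cubic lattice:
\begin{align}
H={}&\sum_{\bm i}(\Delta+\epsilon_{\bm i})|\bm i\rangle\langle\bm i|\sigma_3
+\sum_{\bm i}\Big[t_\perp\sum_{\mu=x,y}|\bm i+\bm e_\mu\rangle\langle\bm i|\sigma_3\nonumber\\
&+|\bm i+\bm e_z\rangle\langle\bm i|(t'_\parallel\sigma_3+\mathrm{i}t_\parallel\sigma_2)+\mathrm{H.c.}\Big].
\label{model}
\end{align}
The $\epsilon_{\bm i}$ are independent and uniform on $[-W/2,W/2]$. Since $H$ is real and anticommutes with $\sigma_1$, it belongs to class BDI. We take
\begin{equation}
t_\perp>0,\qquad -t_\parallel<t'_\parallel\le t_\parallel,\qquad 0<W<2\Delta .
\label{range}
\end{equation}
Put $e^g=t_\parallel+t'_\parallel$ and $\kappa=(t_\parallel^2-t_\parallel'^2)^{1/2}$. We drive the transition with $g$, keeping $\kappa,t_\perp,\Delta,W$ fixed.

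In the eigenbasis of $\sigma_1$, $H$ has off-diagonal blocks $h$ and $h^\dagger$. If $\psi_n$ is the wavefunction on the layer $z=n$, then
\begin{equation}
(h\psi)_n=e^g\psi_{n+1}+V_n\psi_n-\kappa^2e^{-g}\psi_{n-1},
\qquad V_n=\Delta+\epsilon_n+t_\perp A,
\label{block}
\end{equation}
where $A$ is the adjacency matrix of the layer. With $\phi_n=(-e^g)^n\psi_n$, the equation $h\psi=0$ becomes
\begin{equation}
\begin{pmatrix}\phi_{n+1}\\ \kappa\phi_n\end{pmatrix}
=M_n\begin{pmatrix}\phi_n\\ \kappa\phi_{n-1}\end{pmatrix},
\qquad M_n=\begin{pmatrix}V_n&\kappa\\ \kappa&0\end{pmatrix}.
\end{equation}

The entries of $M_n$ are nonnegative and independent of $g$. Regard them as edge weights of a directed graph with vertices $(x,\alpha,n)$, where $x$ is the position in the layer and $\alpha=1,2$ labels the block. The only random edges are $(x,1,n)\to(x,1,n+1)$, with weights $v(x,n)=\Delta+\epsilon_{(x,n)}>0$. A path has the product of its edge weights as its weight. Every entry of $M^{(T)}=M_{T-1}\cdots M_0$ is then a sum over paths.

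For infinite layers, let $Z_T(y)$ be the sum from $(0,1,0)$ to $(y,1,T)$. This is the partition function of a directed polymer. Its free energy exists by superadditivity:
\begin{equation}
f=\lim_{T\to\infty}\frac{\E\ln Z_T(0)}{T}=\sup_T\frac{\E\ln Z_T(0)}{T},
\end{equation}
where $\E$ is the disorder average.

The same sums give the Green function. Keep the rows $0\le n<L_z$ and the columns $1\le n\le L_z$ of $h$. This matrix is triangular, and for $n\ge m$
\begin{equation}
h^{-1}(y,n;x,m-1)=(-1)^{n-m}e^{-g}\,\mathcal G(y,n;x,m).
\label{green}
\end{equation}
Here $\mathcal G$ is the path sum from $(x,1,m)$ to $(y,1,n)$, with each edge weight multiplied by $e^{-g}$. Both sides vanish for $n<m$.

\section{Unitary and symplectic models with chiral symmetry}
\label{sec:gauss}

For the other chiral classes, set $\kappa=0$ in Eq.~\eqref{block} and take
\begin{equation}
(V_n\psi)(y)=\sum_{|x-y|\le1}J_n(y,x)\psi(x).
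\end{equation}
Distances in a layer are measured in the $\ell^1$ norm. The $J_n(y,x)$ are independent isotropic Gaussian variables with mean zero and $\E|J|^2=1$. Real, complex and quaternion variables give classes BDI, AIII and CII, respectively.

Given $\phi_n$, the components of $\phi_{n+1}=V_n\phi_n$ are independent Gaussians. As for products of full Gaussian matrices~\cite{Newman}, the phases drop out:
\begin{equation}
|\phi_{n+1}(y)|^2=\omega_n(y)\sum_{|x-y|\le1}|\phi_n(x)|^2
\label{gausspoly}
\end{equation}
in law, with independent $\omega_n(y)$ distributed as $|J|^2$. The intensity is therefore a polymer partition function with positive site weights. For these models $Z_T(y)$ and $f$ refer to Eq.~\eqref{gausspoly}.

\section{Method and Result}

Until Theorem~\ref{thm3} we work with the model \eqref{model}. Consider a bar along $z$ with periodic $L\times L$ cross-section, $L\ge3$. Let $\gamma_1(L)\ge\gamma_2(L)\ge\cdots$ be the Lyapunov exponents of $M^{(T)}$. Those of $H$ at zero energy are $\pm(\gamma_j-g)$. The quasi-one-dimensional localization length and the weak index are~\cite{Xiao}
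\begin{equation}
\frac1{\xi(L,g)}=\min_j|\gamma_j-g|,\qquad
w(L,g)=1-\frac{\#\{j:\gamma_j>g\}}{L^2}.
\label{index}
\end{equation}
Large $g$ gives the topological insulator, $w=1$.

The sum $\gamma_1+\dots+\gamma_j$ is the growth rate of $j$ fermionic lines with mean spacing
\[
\ell=L/\sqrt j,\qquad 1\le j\le L^2 .
\]
We compare it with the following single-line quantities.
\begin{itemize}
\item $Y_{T,b}$ is the weight, for infinite layers, of all paths of length $T$ that start in the square $[0,b)^2$ of layer $0$.
\item $\Zin$ is the weight of the paths from $(0,1,0)$ to $(0,1,T)$ that stay in the tube $\|x\|_\infty\le r$.
\item $\Zout$ is the weight of the paths of length $T$ from $(0,1,0)$ that leave this tube.
\end{itemize}
Let $p=\Prob(\Zout>\Zin/2)$, evaluated in the bar. Constants $c,C>0$ may change from line to line and do not depend on any length or on $j$.

\begin{proposition}\label{prop}
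For integers $T,b\ge1$ and $0<s\le1$,
\begin{equation}
\gamma_j(L)\le\frac1{sT}\Big(\ln\E Y_{T,b}^s+\frac{4\ell}{b}\Big).
\label{upper}
\end{equation}
If $\ell\ge12$ and $r=\lfloor\ell/8\rfloor$, then
\begin{equation}
f-\gamma_j(L)\le\frac CT\big(fT-\E\ln\Zin+1+Tp\big).
\label{lower}
\end{equation}
\end{proposition}

\begin{theorem}\label{thm1}
One has $\gamma_1(L)\le f$ for every $L$, and $f-\gamma_j(L)\le C(\ln\ell/\ell)^{1/2}$ for large $\ell$.
\end{theorem}

Both statements are proved in Appendix~\ref{appA}. They identify the critical point as $g_c=f$. Indeed, $w=1$ for $g\ge f$, whereas for $g=f-\delta$ with small $\delta>0$ one has $1-w\ge c\delta^4/\ln^2\delta$ for all large $L$. They also show that $\xi(L,g_c)\ge c(L/\ln L)^{1/2}$, so an exponent defined by $\xi(L,g_c)=L^{1/\nu+o(1)}$ obeys $\nu\le2$.

To evaluate the exponents we use KPZ scaling, in a form similar to that of Ref.~\cite{Chatterjee}.

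\medskip\noindent\textbf{KPZ hypothesis.} There are $\theta\in(0,1/2)$ and $c_2\ge c_1>0$ such that the following holds for each $\eta>0$. For all $T\ge1$, $|y|\le T$ and $u\ge0$,
\begin{equation}
\begin{aligned}
\Prob\big(\ln Z_T(y)>fT-c_1|y|^2/T+uT^{\theta+\eta}\big)&\le C_\eta e^{-u},\\
\Prob\big(\ln Z_T(y)<fT-c_2|y|^2/T-uT^{\theta+\eta}\big)&\le C_\eta e^{-u}.
\end{aligned}
\tag{K1}
\end{equation}
In addition,
\begin{equation}
\liminf_{T\to\infty}\Prob\big(\ln Z_T(0)\ge fT+T^{\theta-\eta}\big)>0 .
\tag{K2}
\end{equation}

In words, the free energy has a parabolic profile and fluctuates on the scale $T^\theta$. The hypothesis concerns one polymer in infinite space. It makes no statement about bars, higher Lyapunov exponents or spectra. The wandering and roughness exponents are
\[
\zeta=\frac{1+\theta}2,\qquad \chi=\frac\theta\zeta .
\]

\begin{theorem}\label{thm2}
Assume the KPZ hypothesis, and put
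\begin{equation}
\nu=\frac{\zeta}{1-\theta}=\frac1{2(1-\chi)} .
\label{nu}
\end{equation}

(a) As $\ell\to\infty$, uniformly in $j$,
\[
g_c-\gamma_j(L)=\ell^{-1/\nu+o(1)} .
\]

(b) Let $g=g_c-\delta$. The upper and lower limits of $1-w(L,g)$ as $L\to\infty$ are both $\delta^{2\nu+o(1)}$ as $\delta\downarrow0$.

(c) Let $g=g_c+\delta$, and let $G_T$ be the Green function \eqref{green} for infinite layers, with $x=y$ and $n-m=T$. Let $1/\xi_{\rm av}$ be any limit point of $-T^{-1}\ln\E\min(1,|G_T|^2)$. Then, as $\delta\downarrow0$,
\[
\xi_{\rm av}=\delta^{-\nu_\parallel+o(1)},\qquad \nu_\parallel=\frac1{1-\theta}=\nu+\frac12 .
\]

(d) At $g=g_c$, the number of states per site in $[0,E]$ obeys, as $E\downarrow0$,
\[
\mathcal N(E)=|\ln E|^{-1-2/\theta+o(1)}=|\ln E|^{1-4/\chi+o(1)} .
\]
\end{theorem}

The proofs are in Appendices~\ref{appB} and~\ref{appC}. The mechanism is as follows. A line confined to width $\ell$ loses free energy $T^\theta$ over each length $T=\ell^{1/\zeta}$. This loss balances the gain $\delta T$ when $T=\delta^{-\nu_\parallel}$ and $\ell=\delta^{-\nu}$. Inequality \eqref{upper} shows that lines in 3D cannot avoid the loss by passing around one another. Inequality \eqref{lower} shows that exchange signs do not change its exponent.

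Part (a) also fixes the scaling function on the insulating side. By Eq.~\eqref{index},
\begin{equation}
\xi(L,g_c+\delta)=\frac{\xi_c(L)}{1+\delta\,\xi_c(L)},\qquad \xi_c(L)=L^{1/\nu+o(1)} .
\label{scaling}
\end{equation}
The relevant scaling variable is $\delta L^{1/\nu}$, which is how $\nu$ is defined in transfer-matrix studies. Taking $L\to\infty$ gives $\xi=1/\delta$, in agreement with the exponent $1$ of Ref.~\cite{Xiao}.

\begin{theorem}\label{thm3}
Consider any of the three models of Sec.~\ref{sec:gauss}, and assume the KPZ hypothesis for its polymer. With $g_c=f/2$, one has $g_c-\gamma_1(L)=L^{-1/\nu+o(1)}$. Equation~\eqref{scaling} and Theorem~\ref{thm2}(c) also hold.
\end{theorem}

This is proved in Appendix~\ref{appD}. The symmetry class enters Eq.~\eqref{gausspoly} only through the law of $\omega$. KPZ universality therefore makes the exponents equal in the three models.

Large-scale simulations of KPZ growth give $\chi=0.3869(4)$~\cite{PP} and $0.3889(3)$~\cite{KOG}. We use $\chi=0.388\pm0.002$, which covers both, and obtain Table~\ref{tab2}.

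\begin{table}[h]
\caption{\label{tab2}Exponents of the topological transition. The errors are propagated from $\chi$.}
\begin{ruledtabular}
\begin{tabular}{lcc}
quantity & exponent & value\\ \hline
finite-size scaling & $\nu=1/[2(1-\chi)]$ & $0.817\pm0.003$\\
mean localization length along $z$ & $\nu+1/2$ & $1.317\pm0.003$\\
weak index & $2\nu$ & $1.634\pm0.005$\\
integrated density of states & $4/\chi-1$ & $9.31\pm0.05$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Summary and discussion}

We have reduced the boundary of a 3D chiral topological insulator to the statistics of one directed polymer. Given KPZ scaling, this determines four exponents and the insulating branch of the scaling function. The critical point is anisotropic. Its dynamics is activated, since $\mathcal N(E)$ vanishes more slowly than any power of $E$. It is therefore distinct from the isotropic fixed point fitted in Ref.~\cite{Wang}, although the symmetry class is the same.

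Two consequences can be tested with existing transfer-matrix methods. First, $\xi/L$ is not scale invariant at $g_c$ but grows as $L^{0.22}$. Second, the extreme Lyapunov exponent converges as $L^{-1.22}$, whereas Ref.~\cite{Xiao} extrapolated it in $1/L$.

Our value of $\nu$ lies within the error bars of the fits $0.80\pm0.02$ and $0.82\pm0.02$. The agreement is suggestive, but we have not shown that those fits measure Eq.~\eqref{nu}. They used transport across the topological axis and assumed isotropic scaling. Their parameters also lie outside the range \eqref{range}, so that paths carry both signs. We expect the same exponents there, but our proof uses positivity.

We have not treated transport across the axis, or the index and density of states in classes AIII and CII. The transitions without a weak index, including those in classes C, D and CI, are beyond the present method.

\appendix
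\section{Reduction to one polymer}
\label{appA}

\subsection{Three tools}

The first tool is the Lindstr\"om-Gessel-Viennot formula~\cite{LGV}. In an acyclic directed graph, a minor of the matrix of path sums is the sum over vertex-disjoint families of paths from its sources to its sinks. Each family carries the sign of its permutation.

A path that starts or ends at $\alpha=2$ begins or ends with an edge of weight $\kappa$. Replace that edge by the random edge at the same site. This shows that every point-to-point sum is at most $C$ times the corresponding sum between vertices with $\alpha=1$. We use this without further comment.

A path in the bar lifts uniquely to the graph with infinite layers once its starting point is lifted.

\begin{lemma}\label{disjoint}
Let $\mathcal P_1,\dots,\mathcal P_k$ be finite sets of paths in the bar, with chosen lifts. Each path may carry an extra deterministic nonnegative factor. Let $Z^{\rm dis}$ be the total weight of the vertex-disjoint tuples in $\mathcal P_1\times\dots\times\mathcal P_k$. Let $\tilde Z_i$ be the weight of the lifts of $\mathcal P_i$, with independent disorder on $\mathbb Z^3$. Then, for $0<s\le1$,
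\[
\E(Z^{\rm dis})^s\le\prod_i\E\tilde Z_i^s .
\]
\end{lemma}

\begin{proof}
Let $v,v_1,v_2,\dots$ be independent copies of a weight. Let $a,a_i\ge0$, with $\bar a=\sum_ia_i>0$. Since $a+\sum_ia_iv_i=\sum_i(a_i/\bar a)(a+\bar av_i)$, concavity gives
\begin{equation}
\E\Big(a+\sum_ia_iv_i\Big)^s\ge\E(a+\bar av)^s .
\label{merge}
\end{equation}
Evaluate each $\tilde Z_i$ in its own independent copy of the disorder. Expand $\prod_i\tilde Z_i$ and discard the tuples whose projections to the bar intersect. This lowers the $s$th moment.

Fix a site of the bar, and consider all variables above it in all copies. Each remaining monomial contains at most one of them, because the projected paths are disjoint and directed. By Eq.~\eqref{merge}, replacing these variables by a single one cannot raise the moment. Doing so at every site in turn produces $Z^{\rm dis}$.
\end{proof}

The last tool limits cancellations.

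\begin{lemma}\label{anti}
Let $P\not\equiv0$ be a polynomial of degree at most one in each $v(x,n)$. Let $\partial_SP$ be its derivative in a set $S$ of these variables, and put $Q=\max(1,\sqrt{8/W})$. Then $\E|\partial_SP/P|^{1/2}\le Q^{|S|}$.
\end{lemma}

\begin{proof}
For $v$ uniform on an interval of length $W$, one has $\E|a+a'v|^{-1/2}\le Q|a'|^{-1/2}$. Integrate the variables of $S$ one at a time. The numerator does not depend on them.
\end{proof}

\subsection{Proof of Eq.~\eqref{upper}}

Divide the cross-section into $N=\lceil L/b\rceil^2$ rectangles with sides at most $b$. Note that $N-1\le4L^2/b^2$. The norm of the exterior power $\wedge^jM^{(T)}$ is at most the sum of the absolute values of the $j\times j$ minors. It is therefore at most the weight of all disjoint families of $j$ paths.

Group the families by the number of paths starting in each rectangle. Apply $(\sum a_i)^s\le\sum a_i^s$ to the groups, and Lemma~\ref{disjoint} within each group:
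\[
\E\|\wedge^jM^{(T)}\|^s\le\binom{j+N-1}{j}\big(\E Y_{T,b}^s\big)^j .
\]
The binomial coefficient equals $\sum_i\binom ji\binom{N-1}i$, which is at most
\[
\sum_i\frac{[j(N-1)]^i}{(i!)^2}\le e^{2\sqrt{j(N-1)}}\le e^{4j\ell/b}.
\]
By subadditivity, $j\gamma_j\le\gamma_1+\dots+\gamma_j\le T^{-1}\E\ln\|\wedge^jM^{(T)}\|$. Jensen's inequality now gives Eq.~\eqref{upper}.

We next deduce $\gamma_1\le f$. Concatenation and inversion symmetry give $2\E\ln Z_T(y)\le\E\ln Z_{2T}(0)\le2fT$. Changing the disorder in one layer changes $\ln Z_T(y)$ by at most a constant. The bounded-differences inequality~\cite{McD} then yields
\begin{equation}
\E Z_T(y)^s\le\exp\big[\tfrac s2\E\ln Z_{2T}(0)+Cs^2T\big].
\label{azuma}
\end{equation}
Hence $\E Y_{T,L}^s\le CL^2T^2e^{sfT+Cs^2T}$. In Eq.~\eqref{upper}, take $j=1$, $b=L$ and $s=T^{-1/2}$, and let $T\to\infty$.

\subsection{Proof of Eq.~\eqref{lower}}

The bar contains $k=\lfloor L/(2r+1)\rfloor^2\ge4j$ disjoint tubes. Let $I$ be the set of their centers, with $\alpha=1$. Let $P_T$ be the principal minor of $M^{(T)}$ on $I$. It has degree at most one in each random weight.

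For $B\subset I$, let $D_B$ be the derivative of $P_T$ in all $v(x,n)$ with $x\in B$ and $0\le n<T$. Differentiation forces the paths from $B$ to be straight. Thus $D_B$ is the determinant of the path matrix on $I\setminus B$, in the graph with those straight paths removed. In particular $D_I=1$, so $P_T\not\equiv0$.

Call $x$ bad if $\Zout_x>\Zin_x/2$, and let $B_*$ be the set of bad centers. In the matrix defining $D_{B_*}$, the diagonal entry of column $x$ is at least $\Zin_x$. The other entries of that column sum to at most $\Zout_x\le\Zin_x/2$. The determinant of a diagonally dominant matrix is, in modulus, at least the product of the margins of dominance~\cite{Ostrowski}. Since $\ln\Zin_x\le CT$,
\[
\ln|D_{B_*}|\ge\sum_{x\in I}\ln\Zin_x-k\ln2-CT|B_*| .
\]
To handle the random set $B_*$, sum Lemma~\ref{anti} over all $B$:
\[
\E\big[Q^{-T|B_*|}|D_{B_*}/P_T|^{1/2}\big]\le2^k .
\]
Jensen's inequality and $\E|B_*|=kp$ give
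\begin{equation}
\E\ln|P_T|\ge k\big(\E\ln\Zin-CTp-C\big).
\label{oneblock}
\end{equation}

Now join blocks of lengths $T_1$ and $T_2$ through one extra layer. The derivative of $P_{T_1+1+T_2}$ in the $k$ weights of that layer above $I$ is the product of the minors of the two blocks. Lemma~\ref{anti} and Jensen's inequality imply
\[
\E\ln|P_{T_1+1+T_2}|\ge\E\ln|P_{T_1}|+\E\ln|P_{T_2}|-2k\ln Q .
\]
Iterate, and use $|P_T|\le\|\wedge^kM^{(T)}\|$ and Eq.~\eqref{oneblock}:
\[
\frac1k\sum_{i\le k}\gamma_i\ge\frac{\E\ln\Zin-CTp-C}{T+1}.
\]
The numbers $f-\gamma_i$ are nonnegative and nondecreasing. As $k\ge4j$, their average is at least $(f-\gamma_j)/2$. This proves Eq.~\eqref{lower}.

\subsection{Proof of Theorem~\ref{thm1}}

We need a convergence rate of a standard type~\cite{AlexZ}. Cut a path of length $mT$ into $m$ pieces. For $0<s\le1$,
\begin{equation}
\E Z_{mT}(0)^s\le\Big(CT^2\max_y\E Z_T(y)^s\Big)^m .
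\label{cut}
\end{equation}
Apply Jensen's inequality and Eq.~\eqref{azuma}, let $m\to\infty$, and take $s=(\ln T/T)^{1/2}$. The result is
\[
\E\ln Z_{2T}(0)\ge2fT-C\sqrt{T\ln T}.
\]
In Eq.~\eqref{lower}, let $T$ be the largest even integer not exceeding $r$. No path can leave the tube, so $p=0$ and $\Zin=Z_T(0)$. The theorem follows.

\section{Edge of the Lyapunov spectrum}
\label{appB}

From now on we assume the KPZ hypothesis. The numbers $\eta,\eta'>0$ are small, constants may depend on them, and $T$ is large. Integrating (K1) gives
\begin{equation}
\E Z_n(y)^s\le Ce^{s(fn-c_1|y|^2/T)}
\qquad\text{for } n\le T,\quad 0<s\le\tfrac12T^{-\theta-\eta}.
\label{moment}
\end{equation}

\subsection{Upper bound on $f-\gamma_j$}

\begin{lemma}\label{tube}
Let $r\ge T^{\zeta+2\eta}$ and $z_T=\exp(fT-T^{\theta+2\eta})$. In the bar and for infinite layers,
\[
\Prob(\Zout>z_T/2)+\Prob(\Zin<z_T)\le Ce^{-T^\eta}.
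\]
\end{lemma}

\begin{proof}
Take $s=T^{-\theta-\eta}/2$, and start with infinite layers. Sum over a time and position at which the path is outside the tube, and over its endpoint. Since $r^2/T\ge T^{\theta+4\eta}$, Eq.~\eqref{moment} gives
\[
\E(\Zout)^s\le CT^5\exp\big(sfT-c_1T^{3\eta}/2\big).
\]
Lemma~\ref{disjoint} with $k=1$ gives the same bound in the bar. Markov's inequality bounds the first probability. The law of $\Zin$ is the same in both geometries. The second probability is therefore bounded using $\Zin\ge Z_T(0)-\Zout$ and (K1).
\end{proof}

Take $r=\lfloor\ell/8\rfloor$ and $T=\lfloor r^{1/(\zeta+2\eta)}\rfloor$. The lemma gives $p\le Ce^{-T^\eta}$. The straight path shows that $\ln\Zin\ge-CT$ always, so $\E\ln\Zin\ge\ln z_T-C$. Equation~\eqref{lower} yields
\begin{equation}
f-\gamma_j\le CT^{\theta+2\eta-1}\le C\ell^{-(1-\theta-2\eta)/(\zeta+2\eta)}.
\label{side1}
\end{equation}

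\subsection{Lower bound on $f-\gamma_j$}

Put
\[
X_T=\max_y\ln Z_T(y)-fT,\qquad R=\ln Y_{T,b}-fT\quad(b\le T).
\]
For every $\eta'>0$, both $|X_T|$ and $|R|$ exceed $uT^{\theta+\eta'}$ with probability at most $Ce^{-u}$. For the upper tails, use (K1) with $\eta'/2$ and a union bound over polynomially many endpoints. For the lower tails, keep only $Z_T(0)$.

We first show that a polymer of finite length falls short of its asymptotic free energy. The idea comes from Ref.~\cite{ADH}.

\begin{lemma}\label{deficit}
For each $\eta>0$ and all large $T$, $\E X_T\le-T^{\theta-\eta}$.
\end{lemma}

\begin{proof}
Concatenate $m$ blocks, starting each at the best endpoint of the previous one. This gives $X_{mT}\ge X^{(1)}+\dots+X^{(m)}$, with independent copies $X^{(i)}$ of $X_T$. Let $\mu=-\E X_T$. Since $\E|X_{mT}|\le C(mT)^{\theta+\eta'}$, letting $m\to\infty$ shows that $\mu\ge0$. Then (K2) implies $\operatorname{Var}X_T\ge cT^{2\theta-2\eta'}$.

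The centered sum $S=\sum_i(X^{(i)}+\mu)$ therefore has $\E S^2\ge cmT^{2\theta-2\eta'}$. The tail bound gives $\E S^4\le Cm^2T^{4\theta+4\eta'}$. By H\"older's inequality, the positive part of $S$ obeys
\[
\E S_+=\tfrac12\E|S|\ge\frac{(\E S^2)^{3/2}}{2(\E S^4)^{1/2}}\ge cm^{1/2}T^{\theta-5\eta'} .
\]
Since $S_+\le|X_{mT}|+m\mu$,
\[
m\mu\ge cm^{1/2}T^{\theta-5\eta'}-C(mT)^{\theta+\eta'} .
\]
Take $m=\lceil T^\eta\rceil$. Because $\theta<1/2$, we can choose $\eta'$ with $\eta(\tfrac12-\theta-\eta')>6\eta'$. The first term then dominates, and $\mu\ge cT^{\theta-\eta/2-5\eta'}\ge T^{\theta-\eta}$.
\end{proof}

The shortfall persists when the starting point may range over a square slightly smaller than $T^\zeta$.

\begin{lemma}\label{box}
For each small $\eta>0$ there is $\eta'\in(0,\eta/5)$ with the following property. Put $\tau=\lfloor T^{1-\eta}\rfloor$, $b=\lfloor\tau^\zeta\rfloor$ and $s=T^{-\theta-4\eta'}$. For all large $T$,
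\[
\E\big(e^{-fT}Y_{T,b}\big)^s\le1-\tfrac14T^{-5\eta'} .
\]
\end{lemma}

\begin{proof}
Choose $\eta'<\eta/5$ such that $(1-\eta)(\theta+\eta')<\theta-\eta'$. For $x\in[0,b)^2$ one has $|x|\le\tau$ and $|x|^2/\tau\le4\tau^\theta$. Thus (K1) gives $\E\ln Z_\tau(x)\ge f\tau-C\tau^{\theta+\eta'}$.

Place $Y_{T,b}$ between layers $\tau$ and $\tau+T$. Let $Z_*$ be its largest point-to-point term with both ends at $\alpha=1$, and let $x_*$ be the starting point of that term. Then $Y_{T,b}\le CT^4Z_*$, and
\[
X_{\tau+T}+f(\tau+T)\ge\ln Z_\tau(x_*)+\ln Z_* .
\]
The point $x_*$ is independent of the first $\tau$ layers. Averaging and applying Lemma~\ref{deficit} with $\eta'$, we find
\[
\E R\le\E X_{\tau+T}+C\tau^{\theta+\eta'}+C\ln T\le-\tfrac12T^{\theta-\eta'} .
\]
Finally use $e^a\le1+a+a^2e^{|a|}$ and the tail bound on $R$:
\[
\E e^{sR}\le1-\tfrac12T^{-5\eta'}+CT^{-6\eta'} .\qedhere
\]
\end{proof}

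Take $T=\lceil\ell^{1/(\zeta-2\eta)}\rceil$, with $b$ and $s$ as in Lemma~\ref{box}. Then $4\ell/b\le CT^{-\eta}\le T^{-5\eta'}/8$ for large $\ell$. Equation~\eqref{upper} gives
\begin{equation}
f-\gamma_j\ge\tfrac18T^{\theta-1-\eta'}\ge c\,\ell^{-(1-\theta+\eta')/(\zeta-2\eta)} .
\label{side2}
\end{equation}
Letting $\eta\downarrow0$ in Eqs.~\eqref{side1} and \eqref{side2} proves Theorem~\ref{thm2}(a).

For part (b), fix $\eta>0$ and take $\delta$ small. Part (a) gives $\gamma_j>f-\delta$ whenever $j/L^2\le\delta^{2\nu+\eta}$. Together with monotonicity in $j$, it also gives $\gamma_j<f-\delta$ whenever $j/L^2\ge\delta^{2\nu-\eta}$ and $L$ is large. Now use Eq.~\eqref{index}.

\section{Green function and density of states}
\label{appC}

\subsection{Proof of Theorem~\ref{thm2}(c)}

By Eq.~\eqref{green}, it suffices to study
\[
q_n=\E\min\big(1,e^{-2gn}Z_n(0)^2\big).
\]
We take $n=mT$. A remainder shorter than $T$ changes the bounds below only by factors independent of $m$.

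Choose $T=\lceil\delta^{-1/(1-\theta-2\eta)}\rceil$ and $s=T^{-\theta-\eta}/2$, so that $s\delta T\ge T^\eta/2$. Use $\min(1,a^2)\le a^s$ with Eqs.~\eqref{cut} and \eqref{moment}:
\[
q_{mT}\le\big(CT^2e^{-s\delta T}\big)^m\le e^{-m}.
\]
Hence $\xi_{\rm av}\le T$.

For the converse choose $T=\lfloor\delta^{-1/(1-\theta+\eta)}\rfloor$, so that $\delta T\le T^{\theta-\eta}$. By (K2), each block independently has $e^{-gT}Z_T(0)\ge1$ with probability at least $c$. Thus $q_{mT}\ge c^m$ and $\xi_{\rm av}\ge T/C$. Let $\eta\downarrow0$.

\subsection{Proof of Theorem~\ref{thm2}(d)}

Set $g=f$. Let $\Sigma_1\ge\Sigma_2\ge\cdots$ be the singular values of $\mathcal G$ in an $L\times L\times L_z$ sample. Define
\[
\rho(u)=\frac{\E\#\{i:\Sigma_i\ge e^u\}}{L^2L_z},\qquad
\Phi(u)=\int_u^\infty\rho(u')\,du' .
\]
The positive eigenvalues of $H$ are $e^g/\Sigma_i$. Boundary conditions along $z$ change their counting function by $O(L^2)$. It therefore suffices to show that $\rho(u)=u^{-1-2/\theta+o(1)}$, with bounds valid for all $L,L_z$ that are large in terms of $u$. We use
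\begin{equation}
L^2L_z\Phi(u)=\E\max_{k\ge0}\ln\big(e^{-ku}\|\wedge^k\mathcal G\|\big).
\label{Phi}
\end{equation}

\textit{Upper bound on $\Phi$.} Take $\eta',b,s$ from Lemma~\ref{box}, with $T=\lfloor u^{1/(\theta+5\eta')}\rfloor$. Then $su\ge T^{\eta'}$. The maximum in Eq.~\eqref{Phi} is at most $\ln\Xi$, where $\Xi$ is the weight of all disjoint families of paths, including the empty family. Each edge carries an extra factor $e^{-f}$, and each path a factor $e^{-u}$.

Cover the sample by at most $L_z/T+2$ slabs $iT\le n\le(i+1)T$, and cut the paths accordingly. A piece that does not span its slab contains an end of its path. Each path therefore has at most four such pieces. A family is determined by its pieces, so $\Xi\le\prod_i\Xi_i$. Here $\Xi_i$ counts the disjoint families in slab $i$, with a factor $e^{-u/4}$ for each nonspanning piece.

Divide the cross-section into $N\le4L^2/b^2$ rectangles with sides at most $b$. There are at most $CT^6$ pairs of endpoints for a piece that starts above a given rectangle. By Lemma~\ref{box} and Eq.~\eqref{moment}, the total weight of these pieces, after lifting, has $s$th moment at most
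\[
1-\tfrac14T^{-5\eta'}+CT^6e^{-su/4}\le1-\tfrac18T^{-5\eta'}=:a .
\]
Group the families by the numbers $m_1,\dots,m_N$ of pieces starting above the rectangles. Lemma~\ref{disjoint} gives
\[
\E\,\Xi_i^s\le\sum_{m_1,\dots,m_N\ge0}a^{m_1+\dots+m_N}=(1-a)^{-N}.
\]
Jensen's inequality and $\theta-2\zeta-1=-2$ now yield
\[
\Phi(u)\le\frac{C\ln T}{s\,b^2T}\le u^{-2/\theta+O(\eta)} .
\]

\textit{Lower bound on $\Phi$.} Take $T=\lceil(3u)^{1/(\theta-\eta)}\rceil$ and $r=\lceil T^{\zeta+2\eta}\rceil$. Pack the sample with slabs of length $T$ that share no layer, and pack each slab with disjoint tubes. Select a tube if
\[
\Zin\ge2e^{fT+2u}\quad\text{and}\quad\Zout\le e^{fT}.
\]
By (K2), $Z_T(0)\ge e^{fT+3u}$ with probability bounded below. Lemma~\ref{tube} then shows that each tube is selected with probability at least $c$.

Consider the submatrix of $\mathcal G$ from the bottom centers to the top centers of the $k$ selected tubes. It is block triangular, with one block for each slab. Each diagonal block is diagonally dominant, with margins at least $e^{2u}$. Hence $\|\wedge^k\mathcal G\|\ge e^{2ku}$, and Eq.~\eqref{Phi} gives
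\[
\Phi(u)\ge\frac{cu}{r^2T}\ge u^{-2/\theta-O(\eta)} .
\]

We conclude that $\Phi(u)=u^{-2/\theta+o(1)}$. Since $\rho$ is nonincreasing, for every $\eta>0$
\[
\frac{\Phi(u)-\Phi(u^{1+\eta})}{u^{1+\eta}}\le\rho(u)\le\frac{2\Phi(u/2)}u .
\]
This proves part (d).

\section{Proof of Theorem~\ref{thm3}}
\label{appD}

By Eq.~\eqref{gausspoly}, $2\gamma_1(L)$ is the free energy in the bar of the polymer with site weights $\omega$. The proofs of Lemma~\ref{disjoint} for $k=1$, Eq.~\eqref{upper} for $j=1$, and Lemmas~\ref{tube}--\ref{box} use only positivity, independent identically distributed weights and the KPZ hypothesis. They apply to this polymer, so Eq.~\eqref{side2} holds for $f-2\gamma_1$ with $\ell=L$.

For the other bound, concatenation within one tube gives $2\gamma_1\ge T^{-1}\E\ln\Zin$. The weight $\Zin$ is at least that of the straight path, whose logarithm has second moment $O(T^2)$. The Cauchy-Schwarz inequality and Lemma~\ref{tube} then give $\E\ln\Zin\ge\ln z_T-C$. This yields Eq.~\eqref{side1} for $f-2\gamma_1$.

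Finally, $|G_T|^2$ has the law of $e^{-2g(T+1)}Z_T(0)$. The proof of Theorem~\ref{thm2}(c) applies with $\min(1,a)\le a^s$ and with $2g-f=2\delta$ in place of $\delta$.

\begin{thebibliography}{99}
\bibitem{Anderson} P. W. Anderson, Phys. Rev. \textbf{109}, 1492 (1958).
\bibitem{Evers} F. Evers and A. D. Mirlin, Rev. Mod. Phys. \textbf{80}, 1355 (2008).
\bibitem{AZ} A. Altland and M. R. Zirnbauer, Phys. Rev. B \textbf{55}, 1142 (1997).
\bibitem{Wang} T. Wang, T. Ohtsuki, and R. Shindou, Phys. Rev. B \textbf{104}, 014206 (2021); arXiv:2105.02500.
\bibitem{Luo} X. Luo, B. Xu, T. Ohtsuki, and R. Shindou, Phys. Rev. B \textbf{101}, 020202(R) (2020).
\bibitem{Xiao} Z. Xiao, K. Kawabata, X. Luo, T. Ohtsuki, and R. Shindou, Phys. Rev. Lett. \textbf{131}, 056301 (2023); arXiv:2211.09999.
\bibitem{Later} \textit{Topological effect on the Anderson transition in chiral symmetry classes}, arXiv:2402.02310; \textit{Theory of the Anderson transition in three-dimensional chiral symmetry classes: Connection to type-II superconductors}, arXiv:2506.21050; \textit{Numerical and theoretical studies of the Anderson transition in the chiral symmetry classes with weak topology}, arXiv:2509.16555.
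\bibitem{KPZ} M. Kardar, G. Parisi, and Y.-C. Zhang, Phys. Rev. Lett. \textbf{56}, 889 (1986).
\bibitem{PP} A. Pagnani and G. Parisi, Phys. Rev. E \textbf{92}, 010101(R) (2015).
\bibitem{KOG} J. Kelling, G. \'Odor, and S. Gemming, J. Phys. A \textbf{51}, 035003 (2018).
\bibitem{NSS} V. L. Nguyen, B. Z. Spivak, and B. I. Shklovskii, Sov. Phys. JETP \textbf{62}, 1021 (1985); E. Medina and M. Kardar, Phys. Rev. B \textbf{46}, 9984 (1992).
\bibitem{HN} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{NL} M. Kardar and D. R. Nelson, Phys. Rev. Lett. \textbf{55}, 1157 (1985); T. Nattermann and R. Lipowsky, Phys. Rev. Lett. \textbf{61}, 2508 (1988).
\bibitem{KM} J. Krug and P. Meakin, J. Phys. A \textbf{23}, L987 (1990).
\bibitem{Mu} S. Mu, A. A. Saberi, and M. Kardar, arXiv:2608.03730.
\bibitem{BK} R. Basu, S. Ganguly, A. Hammond, and M. Hegde, Commun. Math. Phys. \textbf{393}, 1241 (2022); S. Ganguly, M. Hegde, and L. Zhang, arXiv:2512.17823.
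\bibitem{Junk} S. Junk, J. Stat. Phys. \textbf{181}, 95 (2020).
\bibitem{Newman} C. M. Newman, Commun. Math. Phys. \textbf{103}, 121 (1986).
\bibitem{Chatterjee} S. Chatterjee, Ann. Math. \textbf{177}, 663 (2013).
\bibitem{LGV} B. Lindstr\"om, Bull. London Math. Soc. \textbf{5}, 85 (1973); I. Gessel and G. Viennot, Adv. Math. \textbf{58}, 300 (1985).
\bibitem{McD} C. McDiarmid, in \textit{Surveys in Combinatorics} (Cambridge University Press, 1989), p.~148.
\bibitem{Ostrowski} A. Ostrowski, Bull. Sci. Math. \textbf{61}, 19 (1937).
\bibitem{AlexZ} K. S. Alexander and N. Zygouras, Electron. J. Probab. \textbf{18}, no.~5 (2013).
\bibitem{ADH} A. Auffinger, M. Damron, and J. Hanson, Adv. Math. \textbf{285}, 138 (2015).
\end{thebibliography}
\end{document}
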